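\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\SNR}{{\rm SNR}}
\newcommand{\sd}{{\rm sd}}

\begin{document}

\title{Detectability of bigravity with graviton oscillations along an arbitrary line of sight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In ghost-free bigravity the speed of the hidden graviton depends on the matter density, so the
waveform of a compact binary depends on all the matter along the line of sight. We treat this
problem for an arbitrary density profile in an expanding universe. For the
De Felice-Nakamura-Tanaka model we derive necessary conditions and sufficient conditions for
detecting graviton oscillations. The sufficient conditions hold even if the distance and the entire
phase of the general relativistic template are left free. We show that propagation through a galaxy
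cannot convert the gravitons adiabatically, for any frequency or graviton mass, which invalidates
the waveform used in the existing forecast for this model. We obtain two exact sum rules for the
amplitude modulation and prove that intervening matter cannot erase the modulation at all graviton
masses. When the host galaxy dominates, we determine the residual signal-to-noise ratio up to
constant factors. For binary neutron stars in Advanced LIGO and a host column density of
$0.03~{\rm g\,cm^{-2}}$, detection requires a squared Planck mass ratio $\kappa\xi_c^2>17$, compared
with the earlier estimate of $10^{0.5}$. On the other hand, for nearby sources the detectable region
reaches down to an effective graviton mass $\mu\simeq10^{-17.4}~{\rm cm^{-1}}$, below the range
found previously.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) from coalescing compact binaries are now observed routinely, and their
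propagation is a standard test of general relativity (GR)~\cite{GWTC4,GWTC5}. The usual bound on
the graviton mass assumes a single dispersive mode. It does not apply directly to a theory with
two gravitons.

Ghost-free bigravity~\cite{HR}, built on nonlinear massive gravity~\cite{dRGT}, is such a theory.
Its physical and hidden gravitons mix as they propagate (see Ref.~\cite{Berezhiani} for an early
discussion of such mixing). De Felice, Nakamura and Tanaka (DFNT)~\cite{DFNT} identified a regime
in which the Vainshtein mechanism protects the solar system and a binary excites the two metrics
equally. The emitted wave is then purely massless. It oscillates only because matter makes the
hidden graviton faster than light.

Narikawa {\it et al.}~\cite{Narikawa} studied the detectability of this effect numerically. For the
DFNT model they reported a detectable region with effective graviton mass
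$\mu\gtrsim10^{-16.5}~{\rm cm^{-1}}$ and squared Planck mass ratio $\kappa\xi_c^2\gtrsim10^{0.5}$,
together with a second region that reaches $\mu^2\sim10^{-34}~{\rm cm^{-2}}$. Their waveform uses
two densities, one galactic and one intergalactic, and assumes that the modes pass adiabatically
from one to the other.

Later work developed the theory of mixing on homogeneous backgrounds~\cite{BEH,EHLL,Brizuela1}.
Observational constraints and forecasts~\cite{Max1,Max2,Brizuela2,Cembranos} have been obtained
with equal speeds in the two sectors and an initially unexcited hidden metric, so that matter plays
no role. The most recent forecast~\cite{Cembranos} is analytic, but it neglects parameter
degeneracies and therefore gives necessary conditions only. Mixing near lenses has been studied in
scalar-tensor theories~\cite{EZ}. To our knowledge, Ref.~\cite{Narikawa} is still the only
detectability study of the DFNT model, and no treatment of a general density profile exists.

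In this paper we keep the model and the detection criterion of Ref.~\cite{Narikawa}, but we allow
any distribution of matter and make no adiabatic approximation. We obtain four results. The first
bounds the deviation from GR on every line of sight and rules out adiabatic conversion in a galaxy.
The second gives sum rules and a monotonicity property for the amplitude modulation. The third
guarantees, at some graviton mass, a modulation that no GR template can absorb, whatever the
intervening matter. The fourth gives matching upper and lower bounds at each mass when the host
galaxy dominates. The first is similar in spirit to the minimum width condition for neutrino
conversion~\cite{LS}, and the second uses the method of trace identities from inverse scattering
theory~\cite{ZF,FT}.

Section~\ref{sec:model} sets up the propagation problem and proves the first two results.
Section~\ref{sec:method} reduces the detection criterion to two inequalities.
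Section~\ref{sec:phenom} compares our bounds with the known results for a uniform medium.
Section~\ref{sec:DFNT} treats the DFNT model, and Sec.~\ref{sec:summary} gives our conclusions.

\section{Gravitational waves in the bigravity model with matter}
\label{sec:model}

\subsection{Ghost-free bigravity at low energies}

The theory contains a physical metric, to which matter couples, and a hidden metric. Let $\kappa$
be the ratio of the coefficients of their Einstein-Hilbert terms, and $\xi_c$ the ratio of their
scale factors at low density. We write
\begin{equation}
K\equiv\kappa\xi_c^2,\qquad s\equiv\frac{K}{1+K},
\end{equation}
so that $K(1-s)=s$. We set $c=1$ and denote the measured gravitational constant by $G$. In
pressureless matter of density $\rho\geq0$, the speed $\tilde c$ of the hidden graviton
obeys~\cite{DFNT}
\begin{equation}
\tilde c-1=\frac{8\pi G(1+K)\rho}{\mu^2}.
\label{eq:ctilde}
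\end{equation}
To leading order in $\tilde c-1$, each polarization of the tensor perturbations
satisfies~\cite{Comelli,DFNT}
\begin{align}
\ddot h+2\frac{\dot a}{a}\dot h-\Delta h+a^2s\mu^2(h-\tilde h)&=0,\nonumber\\
\ddot{\tilde h}+2\frac{\dot a}{a}\dot{\tilde h}-\tilde c^2\Delta\tilde h
+a^2(1-s)\mu^2(\tilde h-h)&=0.
\label{eq:wave}
\end{align}
Dots denote derivatives with respect to conformal time $t$, and the scale factor $a$ equals 1 today.

As in Refs.~\cite{DFNT,Narikawa}, we assume that Eq.~(\ref{eq:ctilde}) holds with the local density,
and that $h$ and $\tilde h$ both equal the GR wave near the source. We also work in geometrical
optics, with $\mu\ll\omega\equiv2\pi f$.

\subsection{Propagation along a line of sight}

Let $\chi$ be the comoving distance from the source. Write $h=\psi h_{\rm GR}$ and
$\tilde h=\tilde\psi h_{\rm GR}$, where $h_{\rm GR}\propto e^{i\omega(\chi-t)}/(a\chi)$ and the
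envelopes $\psi,\tilde\psi$ vary slowly. On such a wave, the GR wave operator gives
$-2i\omega h_{\rm GR}\,d\psi/d\chi$, with the derivative taken along the ray. We define
\begin{equation}
dp=\frac{\mu^2}{2}a^2d\chi,\qquad dq=(\tilde c-1)d\chi,
\end{equation}
with $p=q=0$ at the source. Equations~(\ref{eq:wave}) then become
\begin{align}
d\psi&=-\frac{is}{\omega}(\psi-\tilde\psi)\,dp,\nonumber\\
d\tilde\psi&=\frac{i(1-s)}{\omega}(\psi-\tilde\psi)\,dp-i\omega\tilde\psi\,dq,
\label{eq:ray}
\end{align}
with $\psi=\tilde\psi=1$ at the source. The observed signal is
\begin{equation}
h(f)=T(\omega)\,h_{\rm GR}(f),\qquad T\equiv\psi|_{\rm observer}.
\end{equation}

Results 1--4 below are exact consequences of Eqs.~(\ref{eq:ray}). We require only that $p$ and $q$
be nondecreasing Lipschitz functions of some parameter along the ray. A void is a stretch on which
$q$ is constant, and a thin sheet of matter is a stretch on which $p$ is constant.

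At the observer, $p$ and $q$ take the values
\begin{equation}
P=\frac{\mu^2D}{2},\qquad Q=\frac{8\pi G(1+K)\Sigma}{\mu^2}.
\end{equation}
Here $D=\int a^2d\chi$ is the affine distance and $\Sigma=\int\rho\,d\chi$. At low redshift they
are the ordinary distance and column density. We shall use the two phases
\begin{equation}
\alpha=P/\omega,\qquad\beta=Q\omega,
\end{equation}
and the dimensionless number
\begin{equation}
\ell\equiv(1-s)\int(P-p)\,dq=4\pi G\int r\,d\Sigma,
\label{eq:ell}
\end{equation}
where $r$ is the affine distance from the observer. We call $\ell$ the focusing depth, since it is
also the first-order Ricci focusing of an initially parallel beam of light. It does not depend on
$\mu$, $K$ or $\omega$.

For real $\omega$, Eqs.~(\ref{eq:ray}) conserve the total energy flux:
\begin{equation}
|\psi|^2+K|\tilde\psi|^2=1+K.
\label{eq:flux}
\end{equation}
An amplification $|T|>1$ is thus supplied by the hidden wave. It does not violate energy
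conservation, contrary to the concern raised in Ref.~\cite{Max1}.

\subsection{Bounds on the modified waveforms}

It is convenient to remove the matter phase from the hidden wave by setting
$Y\equiv e^{i\omega q}\tilde\psi$. We also put $\gamma\equiv\min(e^\ell,s^{-1/2})$.

\begin{result}
\label{res:bound}
On every line of sight, for ${\rm Im}\,\omega\geq0$ and $\omega\neq0$,
\begin{equation}
|Y-1|\leq e^\ell-1
\label{eq:Ybound}
\end{equation}
at all points of the ray. For real $\omega>0$,
\begin{equation}
T-1=-is\omega\int\left(1-e^{-i(P-p)/\omega}\right)e^{-i\omega q}\,Y\,dq,
\label{eq:rep}
\end{equation}
and
\begin{equation}
|T-1|\leq\min\{\gamma K\ell,\;2\gamma s\beta,\;(1+\gamma)s\alpha\}.
\label{eq:bound}
\end{equation}
\end{result}

\begin{proof}
The difference $u=\psi-\tilde\psi$ vanishes at the source and obeys
$du=-iu\,dp/\omega+i\omega\tilde\psi\,dq$. Hence
\begin{equation}
u=i\omega\int e^{-i(p-p')/\omega}\tilde\psi'\,dq',
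\label{eq:u}
\end{equation}
where primes label earlier points of the ray. Substituting this into
$dY=i(1-s)e^{i\omega q}u\,dp/\omega$ gives
\begin{equation}
dY=-(1-s)\,dp\int e^{-i(p-p')/\omega+i\omega(q-q')}\,Y'\,dq'.
\end{equation}
The exponential has modulus at most 1 when ${\rm Im}\,\omega\geq0$. Therefore
$|dY|\leq(1-s)q\,dp\,\sup|Y'|$. Since $(1-s)\int q\,dp=\ell$, Gronwall's inequality gives
Eq.~(\ref{eq:Ybound}).

Next we insert Eq.~(\ref{eq:u}) into $T-1=-(is/\omega)\int u\,dp$ and integrate over $p$ first.
This gives Eq.~(\ref{eq:rep}). Equations~(\ref{eq:flux}) and (\ref{eq:Ybound}) imply
$|Y|\leq\gamma$, so
\begin{equation}
|T-1|\leq\gamma s\int\min(2\omega,P-p)\,dq.
\label{eq:fine}
\end{equation}
This contains the first two bounds in Eq.~(\ref{eq:bound}). Finally, the first of
Eqs.~(\ref{eq:ray}) integrates to
\begin{equation}
T=e^{-is\alpha}+\frac{is}{\omega}\int e^{-is(P-p)/\omega}\tilde\psi\,dp,
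\end{equation}
which gives the third bound.
\end{proof}

Equation~(\ref{eq:fine}) shows that matter close to the observer has little effect. For example, a
column of $0.03~{\rm g\,cm^{-2}}$ within 100~kpc of us contributes less than $10^{-5}\gamma K$ to
the right-hand side.

\subsection{Sum rules for the amplitude modulation}

Result~\ref{res:bound} limits the effect from above. To limit it from below we introduce the gain
\begin{equation}
F(\omega)\equiv-K\ln\left(1-\frac{|T|^2-1}{K}\right)\geq|T|^2-1
\label{eq:F}
\end{equation}
and its Lorentzian average
\begin{equation}
L(\eta)\equiv\frac{2}{\pi}\int_0^\infty\frac{\eta\,F(\omega)}{\omega^2+\eta^2}\,d\omega,
\qquad\eta>0.
\end{equation}
For large $K$, $F$ reduces to the fractional excess of power, $|T|^2-1$.

\begin{result}
\label{res:sum}
Consider lines of sight with $\ell<\ln2$.

(i) Adding matter anywhere along the ray does not decrease $L(\eta)$.

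(ii) For any point $(p_*,q_*)$ of the ray,
\begin{equation}
2s\left(1-e^{-\eta q_*}\right)\left(1-e^{-(P-p_*)/\eta}\right)\leq L(\eta)\leq\frac{2sP}{\eta}.
\label{eq:Lbounds}
\end{equation}

(iii) Suppose that there is matter arbitrarily close to the source and no thin sheet exactly at the
observer. Then
\begin{equation}
\int_0^\infty F\,d\omega=\frac{\pi}{2}s\mu^2D,\qquad
\int_0^\infty F\,\frac{d\omega}{\omega^2}=\frac{8\pi^2GK\Sigma}{\mu^2}.
\label{eq:sumrules}
\end{equation}
The integrals are understood as $\lim_{\eta\to\infty}\pi\eta L/2$ and
$\lim_{\eta\to0}\pi L/(2\eta)$, respectively.
\end{result}

\begin{proof}
Let $Y_o(\omega)$ be the value of $Y$ at the observer. It is analytic for $\omega\neq0$. For real
$\omega$ we have $Y_o(-\omega)=\overline{Y_o(\omega)}$, and Eq.~(\ref{eq:flux}) gives
$F=-2K\ln|Y_o|$. By Eq.~(\ref{eq:Ybound}), $0<2-e^\ell\leq|Y_o|\leq e^\ell$ in the upper half plane.
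Thus $\ln|Y_o|$ is bounded and harmonic there, and the Poisson formula gives
\begin{equation}
L(\eta)=-2K\ln|Y_o(i\eta)|.
\label{eq:Poisson}
\end{equation}

At $\omega=i\eta$ we put $Z=e^{-\eta q}\psi$ and $V=Y-Z$. Equations~(\ref{eq:ray}) become real:
\begin{align}
dZ&=sV\,dp/\eta-\eta Z\,dq,\nonumber\\
dV&=-V\,dp/\eta+\eta Z\,dq,\nonumber\\
dY&=-(1-s)V\,dp/\eta.
\label{eq:real}
\end{align}
The system for $(Z,V)$ has nonnegative off-diagonal coefficients and starts at $(1,0)$, so $Z$ and
$V$ remain nonnegative. It follows that
\begin{equation}
0\leq V\leq Y\leq1,\qquad e^{-\eta q}\leq Z\leq Y.
\label{eq:order}
\end{equation}

Written in terms of $(Z,Y)$, the system again has nonnegative off-diagonal coefficients, and matter
enters only through the loss term $-\eta Z\,dq$. By the comparison principle for such systems,
increasing $dq$ cannot increase $Y_o$. With Eq.~(\ref{eq:Poisson}), this proves (i).

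Since $V\leq Y$, we have $Y_o\geq e^{-(1-s)P/\eta}$, which is the upper bound in (ii). For the
lower bound, define $U=Y-(1-s)V$. It obeys $dU=-(1-s)\eta Z\,dq$, so Eq.~(\ref{eq:order}) gives
$U_*\leq1-(1-s)(1-e^{-\eta q_*})$. Beyond the chosen point, $V\geq V_*e^{-(p-p_*)/\eta}$. With
$\vartheta=1-e^{-(P-p_*)/\eta}$ we therefore have
\begin{align}
Y_o&\leq Y_*-(1-s)\vartheta V_*=(1-\vartheta)Y_*+\vartheta U_*\nonumber\\
&\leq1-(1-s)\vartheta\left(1-e^{-\eta q_*}\right).
\end{align}
The inequality $-\ln Y_o\geq1-Y_o$ completes (ii).

In (iii) we can take $p_*$ arbitrarily small with $q_*>0$. Then (ii) gives $\eta L\to2sP$ as
$\eta\to\infty$. As $\eta\to0$, Eq.~(\ref{eq:order}) gives $1-U_o=(1-s)\eta Q+O(\eta^2)$, while
$V_o\leq\eta\int e^{-(P-p)/\eta}dq=o(\eta)$. Hence $L/\eta\to2sQ$.
\end{proof}

The first sum rule contains no reference to the matter, and the second contains only its total
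column density. The density profile decides at which frequencies the wave is amplified, but it
cannot change these two integrals.

\section{Analysis method for testing the model}
\label{sec:method}

We use the Bayesian criterion of Vallisneri~\cite{Vallisneri} with the choices made in
Ref.~\cite{Narikawa}: efficiency $1/2$ and false alarm probability $10^{-4}$. A deviation from GR is
then detectable when
\begin{equation}
\SNR_{\rm res}\equiv\SNR\sqrt{1-{\rm FF}}>2.751.
\label{eq:criterion}
\end{equation}
Here SNR is the signal-to-noise ratio of the bigravity signal, and FF is its fitting factor with the
GR templates.

We fix the frequency band $0<\omega_1\leq\omega\leq\omega_2$. Let $\SNR_0$ be the signal-to-noise
ratio that the source would have in GR. We denote by $\langle\cdot\rangle$ the average over the
band with the normalized weight $W\propto|h_{\rm GR}|^2/S_n$, where $S_n$ is the noise spectrum, and
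we assume that $W$ is bounded. We write $\|X\|^2=\langle|X|^2\rangle$ and
$\sd(X)=\|X-\langle X\rangle\|$, and define
\begin{equation}
\omega_+=\langle\omega^2\rangle^{1/2},\qquad\omega_-=\langle\omega^{-2}\rangle^{-1/2}.
\end{equation}

Restricted post-Newtonian templates all have an amplitude proportional to $f^{-7/6}$. Each is
therefore of the form $Ae^{i\phi(f)}h_{\rm GR}$ with a free constant $A\geq0$. We allow any family of
phases $\phi$ that includes the shifts of the coalescence time and phase. Define
\begin{equation}
d\equiv\inf_{A,\phi}\|T-Ae^{i\phi}\|.
\end{equation}
Minimizing over $A$ gives $\SNR_0^2d^2=\SNR^2(1-{\rm FF}^2)$, and hence
\begin{equation}
\SNR_{\rm res}=\frac{\SNR_0\,d}{\sqrt{1+{\rm FF}}},\qquad0\leq{\rm FF}\leq1.
\label{eq:res}
\end{equation}
The deviation is thus
\begin{equation}
\begin{array}{ll}
\mbox{undetectable if}&\SNR_0\,d\leq2.75,\\
\mbox{detectable if}&\SNR_0\,d\geq3.90.
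\end{array}
\label{eq:test}
\end{equation}
Since $|T-Ae^{i\phi}|\geq\big||T|-A\big|$, and since $h_{\rm GR}$ is itself a template,
\begin{equation}
\sd(|T|)\leq d\leq\|T-1\|.
\label{eq:sandwich}
\end{equation}
The lower bound does not involve the template phase. It is therefore unaffected by degeneracies
with the distance or with any parameter that enters only the phase, such as the masses, aligned
spins or tidal deformabilities.

Our numerical examples refer to a $1.4$--$1.4M_\odot$ binary neutron star (BNS) observed by Advanced
LIGO between 20 and 1570~Hz. We adopt the normalization $\SNR_0=8.7\,(200~{\rm Mpc}/D)$ of
Ref.~\cite{Narikawa} and, as there, neglect the redshift. For the shape of the noise curve we use the
fit~\cite{Ajith}
\begin{align}
S_n\propto{}&0.0152\,y^{-4}+0.2935\,y^{9/4}+2.7951\,y^{3/2}\nonumber\\
&-6.5080\,y^{3/4}+17.7622,
\label{eq:noise}
\end{align}
with $y=f/245.4~{\rm Hz}$. Elementary quadrature gives $\omega_+/2\pi\simeq160$~Hz and
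$\omega_-/2\pi\simeq50$~Hz. We take the critical density to be
$\rho_c=9.2\times10^{-30}~{\rm g\,cm^{-3}}$ and the mean matter density to be $0.3\rho_c$.

\section{Phenomenological model}
\label{sec:phenom}

In the phenomenological model of Ref.~\cite{Narikawa}, $\tilde c$ is a constant that is independent
of $\mu$ and $K$. Equations~(\ref{eq:ray}) then have constant coefficients. With $x=\beta/\alpha$,
diagonalizing them gives the known waveform~\cite{DFNT}
\begin{align}
T&=B_1e^{i\delta\Phi_1}+B_2e^{i\delta\Phi_2},\label{eq:uniform}\\
B_1&=\cos\theta_g(\cos\theta_g+\sqrt K\sin\theta_g),\nonumber\\
B_2&=\sin\theta_g(\sin\theta_g-\sqrt K\cos\theta_g),\nonumber\\
\delta\Phi_{1,2}&=-\frac{\alpha}{2}\left(1+x\mp\sqrt{1+2(1-2s)x+x^2}\right),\nonumber
\end{align}
where $\cot2\theta_g=[(1+K)x+1-K]/(2\sqrt K)$.

In this case $K\ell=s\mu^2(\tilde c-1)D^2/4$. For $K=100$ and $D=200$~Mpc,
Result~\ref{res:bound} and Eq.~(\ref{eq:test}) show that detection requires all three of
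\begin{gather}
\mu^2(\tilde c-1)>3\times10^{-54}~{\rm cm^{-2}},\nonumber\\
\tilde c-1>7\times10^{-21},\qquad\mu^2>5\times10^{-36}~{\rm cm^{-2}}.
\end{gather}
Narikawa {\it et al.}\ described their numerical boundary by three estimates of the same form. With
their fitted phase difference of 0.3, these give about $1.2\times10^{-53}~{\rm cm^{-2}}$,
$1.2\times10^{-20}$ and $3\times10^{-35}~{\rm cm^{-2}}$. Our bounds, which contain no fitted
parameter, are consistent with these values and lie within a factor of about six of them.

\section{The DFNT subset of the bigravity model}
\label{sec:DFNT}

\subsection{Undetectable region}

We now impose Eq.~(\ref{eq:ctilde}). Combining Eqs.~(\ref{eq:bound}), (\ref{eq:test}) and
(\ref{eq:sandwich}), we find that on every line of sight detection requires
\begin{align}
K&>\frac{2.75}{\gamma\,\ell\,\SNR_0},\label{eq:nec1}\\
\mu^2&<\frac{16\pi G\gamma K\Sigma\,\omega_+\SNR_0}{2.75},\label{eq:nec2}\\
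s\mu^2&>\frac{5.5\,\omega_-}{(1+\gamma)D\,\SNR_0}.\label{eq:nec3}
\end{align}

As a fiducial host galaxy we take a column density $\Sigma_h=0.03~{\rm g\,cm^{-2}}$ spread over
$R_h=10$~kpc. This corresponds to the density $\rho_{\rm gal}\simeq10^5\rho_c$ used in
Ref.~\cite{Narikawa}. For a BNS at 200~Mpc with the mean density outside the host, $\ell\simeq0.018$.
The three conditions become $K>17$, $\mu^2<1.3\times10^{-35}K~{\rm cm^{-2}}$ and
$s\mu^2>5\times10^{-36}~{\rm cm^{-2}}$.

These conditions exclude points that were previously classified as detectable.
Table~\ref{tab:compare} shows this for the three DFNT waveforms displayed in Ref.~\cite{Narikawa}.
That reference does not specify a size for the host, and our bound is proportional to the column
density. At $\rho_{\rm gal}=10^5\rho_c$ it stays below the threshold for any path shorter than 80~kpc.

\begin{table}[t]
\caption{Residual signal-to-noise ratio for $\mu^2=10^{-32}~{\rm cm^{-2}}$, $K=100$ and a BNS at
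200~Mpc. The second column follows from the values of SNR and FF quoted in Ref.~\cite{Narikawa}.
The third is the upper bound $2\gamma sQ\omega_+\SNR_0$ for $R_h=10$~kpc. The detection threshold is
2.75.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{ccc}
$\rho_{\rm gal}/\rho_c$&Adiabatic waveform&Upper bound\\
\hline
$10^{5.5}$&14&1.0\\
$10^{5}$&13&0.33\\
$10^{4.5}$&10&0.12
\end{tabular}
\end{ruledtabular}
\end{table}

The difference comes from the adiabatic assumption. The part of the ray inside the host has a
focusing depth of at most
\begin{equation}
\ell_0\equiv4\pi GR_h\Sigma_h\simeq9\times10^{-7}.
\end{equation}
By Eqs.~(\ref{eq:flux}) and (\ref{eq:Ybound}), the fraction of the total flux exchanged between the
two metrics inside the host is at most $e^{2\ell_0}-1\simeq2\times10^{-6}$. This holds for every
$\omega$, $\mu$ and $K$, however smooth the galaxy is. Adiabatic evolution from the resonance
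$x\simeq1$ to $x\ll1$ would exchange a fraction of order unity when $K\gtrsim1$. It would therefore
require a structure with a focusing depth of order unity.

\subsection{Detectability with arbitrary intervening matter}

We next show that condition~(\ref{eq:nec1}) has a converse. Let $\Sigma_*$ be the column density in
the quarter of the ray nearest the source, measured by affine distance, and put
$\ell_*=4\pi GD\Sigma_*$. For a dominant host $\ell_*\simeq\ell$, and for a uniform medium at low
redshift $\ell_*=\ell/2$. We assume that the band is broad enough to contain a frequency $\omega_a$
for which the ranges $\omega\leq\omega_a$ and $\omega\geq2\omega_a$ each have weight at least $w>0$.

\begin{result}
\label{res:any}
There is a constant $c_1>0$, depending only on $w$ and $\omega_a/\omega_1$, such that for every $K$
and every line of sight with $\ell\leq1/2$,
\begin{equation}
c_1\min(1,K\ell_*)\leq\sup_\mu d\leq\gamma K\ell.
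\label{eq:any}
\end{equation}
\end{result}

\begin{proof}
The upper bound follows from Eqs.~(\ref{eq:bound}) and (\ref{eq:sandwich}). For the lower bound we
may assume $\ell_*>0$.

Since $p\propto\mu^2$ and $q\propto\mu^{-2}$, Eqs.~(\ref{eq:ray}) involve $\omega$ and $\mu$ only
through $\omega/\mu^2$. Fix $\mu_0$, and let $E$ denote the average over $\mu^2>0$ with probability
density $(2/\pi)\mu_0^2/(\mu^4+\mu_0^4)$. Changing variables to $\omega\mu_0^2/\mu^2$ gives
\begin{equation}
E\,F(\omega)=L(\omega),
\end{equation}
where $L$ is evaluated at $\mu=\mu_0$.

By Eq.~(\ref{eq:Ybound}), $|Y_o|\geq2-e^{1/2}>1/3$, so $dF/d|T|^2=|Y_o|^{-2}\leq9$. Let $\bar F$ be
the value of Eq.~(\ref{eq:F}) with $|T|$ replaced by $\langle|T|\rangle$. The Cauchy-Schwarz
inequality and Eq.~(\ref{eq:sandwich}) give
\begin{equation}
\langle|F-\bar F|\rangle\leq9\left\langle\big||T|^2-\langle|T|\rangle^2\big|\right\rangle
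\leq18\,d\,\|T\|.
\end{equation}
We apply $E$ and use $|T|^2\leq1+F$. This yields
\begin{equation}
\langle|L-E\bar F|\rangle\leq18\sqrt{1+\langle L\rangle}\;\sup_\mu d.
\label{eq:massavg}
\end{equation}
Since $E\bar F$ does not depend on $\omega$, it remains to show that $L$ varies across the band.

Choose $\mu_0$ so that
\begin{equation}
\alpha_a\equiv\frac{P}{\omega_a}=\min\left\{\frac13,\;\frac{(1+K)\ell_*\omega_1}{3\omega_a}\right\}.
\end{equation}
At the point $p_*=P/4$ we have $Pq_*=(1+K)\ell_*$, so $\omega q_*\geq3$ throughout the band. For
$\omega\leq\omega_a$, Eq.~(\ref{eq:Lbounds}) gives
\begin{equation}
L\geq2s(1-e^{-3})(1-e^{-3\alpha_a/4})\geq1.24\,s\alpha_a.
\end{equation}
For $\omega\geq2\omega_a$ it gives $L\leq s\alpha_a$. The left-hand side of Eq.~(\ref{eq:massavg}) is
therefore at least $0.24\,ws\alpha_a$. Equation~(\ref{eq:Lbounds}) also gives
$\langle L\rangle\leq\omega_a/\omega_1$. Finally, $\ell_*\leq4\ell/3<1$ and $s\geq\min(1,K)/2$, so
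\begin{equation}
s\alpha_a\geq\frac{\omega_1}{3\omega_a}\min(s,K\ell_*)\geq\frac{\omega_1}{6\omega_a}\min(1,K\ell_*).
\end{equation}
Inserting these estimates into Eq.~(\ref{eq:massavg}) completes the proof.
\end{proof}

Thus no arrangement of halos and voids can cancel the modulation at all graviton masses. For
sufficiently loud signals and $\ell_*$ comparable to $\ell$, the smallest detectable $K$ is
$1/(\ell\,\SNR_0)$ up to a constant factor. The value of $c_1$ given by this proof is small, and for
numerical purposes the results of the next two subsections are more useful.

\subsection{Detectable region for a dominant host galaxy}

Divide the ray into the host, with increments $P_h=\mu^2R_h/2$ and $Q_h$, and the rest. Put
$\beta_h=Q_h\omega$. If the host is a thin sheet and the rest is empty, Eq.~(\ref{eq:rep}) gives
\begin{equation}
T_0=1+s\left(e^{-i\beta_h}-1\right)\left(1-e^{-i\alpha}\right).
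\label{eq:T0}
\end{equation}
The host leaves the physical wave unchanged and shifts the phase of the hidden wave. This creates a
massive component, which then oscillates over the whole distance to the observer. If the rest of the
ray is uniform, the waveform is Eq.~(\ref{eq:uniform}) evaluated at the intergalactic density, with
the explicit factors $\sqrt K$ in $B_{1,2}$ replaced by $\sqrt Ke^{-i\beta_h}$. This replaces the
adiabatic waveform of Ref.~\cite{Narikawa}.

Equation~(\ref{eq:T0}) can also be written as
\begin{equation}
T_0=\left[(1-s)+se^{-i\alpha}\right]+se^{-i\beta_h}\left(1-e^{-i\alpha}\right).
\end{equation}
The bracket is the waveform of Refs.~\cite{Max1,Brizuela2,Cembranos}, whose mixing angle satisfies
$\sin^2\theta=s$. A screened source in a galaxy thus produces that waveform, together with a
precursor advanced by the time $Q_h$.

Fix a reference frequency $\omega_0$ in the band, and set
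\begin{equation}
\alpha_0=\frac{P}{\omega_0},\quad\beta_0=Q_h\omega_0,\quad m=\min(1,\alpha_0)\min(1,\beta_0).
\end{equation}

\begin{result}
\label{res:host}
Suppose that $\ell_h\equiv4\pi GD\Sigma_h\leq1/2$. For any density profile inside and outside the
host,
\begin{equation}
|T-T_0|\leq\delta\equiv3K\ell_0+\gamma s\int_{\rm rest}\min(2\omega,P-p)\,dq.
\label{eq:delta}
\end{equation}
Consequently
\begin{equation}
\sd(|T_0|)-\|\delta\|\leq d\leq\|T_0-1\|+\|\delta\|.
\label{eq:explicit}
\end{equation}
Moreover, there are constants $c_2,c_3>0$, depending only on $W$ and $\omega_0$, such that
\begin{equation}
c_2\,sm-\|\delta\|\leq d\leq c_3\,sm+\|\delta\|
\label{eq:twosided}
\end{equation}
for all $K$ whenever $\max(\alpha_0,\beta_0)\geq1$.
\end{result}

\begin{proof}
In Eq.~(\ref{eq:rep}), the integral over the rest of the ray is bounded by the second term of
$\delta$. The integral over the host becomes $T_0-1$ if we set $p=0$ and then $Y=1$ in it. Inside the
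host $|Y-1|\leq e^{\ell_0}-1$. The first replacement therefore changes the integral by at most
$sP_hQ_he^{\ell_0}=K\ell_0e^{\ell_0}$. The second changes it by at most
$sPQ_h(e^{\ell_0}-1)\leq K\ell_h\ell_0e^{\ell_0}$. Since $\ell_0\leq\ell_h\leq1/2$, the sum is less
than $3K\ell_0$. This proves Eq.~(\ref{eq:delta}), and Eq.~(\ref{eq:explicit}) follows from
Eq.~(\ref{eq:sandwich}).

The upper bound in Eq.~(\ref{eq:twosided}) follows from
\begin{equation}
|T_0-1|=4s\,|\sin(\alpha/2)\sin(\beta_h/2)|.
\label{eq:T0dev}
\end{equation}
For the lower bound, direct calculation gives $|T_0|^2=1+2sX$, where
\begin{equation}
X=\sin\alpha\sin\beta_h+(2s-1)(1-\cos\alpha)(1-\cos\beta_h).
\label{eq:X}
\end{equation}
Writing $T_0=(1-s+se^{-i\beta_h})+s(1-e^{-i\beta_h})e^{-i\alpha}$ shows that $|T_0|\leq3$. Hence
$\sd(|T_0|)\geq\sd(|T_0|^2)/6=s\,\sd(X)/3$.

It remains to show that $\sd(X)/m$ is bounded away from zero. If it were not, there would be a
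sequence along which it tends to zero, with $s$ converging in $[0,1]$ and $\alpha_0,\beta_0$
converging in $[0,\infty]$. The substitution $\omega\to\omega_0^2/\omega$ exchanges the two phases
and maps $W$ to another bounded weight on a compact band. We may therefore assume
$\alpha_0\geq\beta_0$, so that $\alpha_0\geq1$. There are three cases.

(a) The limit of $\alpha_0$ is finite. Then $X/m$ converges uniformly. The limit is $X/m$ at the
limiting parameters, or $(\omega/\omega_0)\sin\alpha$ if $\beta_0\to0$. Either function is real
analytic for $\omega>0$, has zeros, and does not vanish identically. It is thus not constant on any
set of positive measure, and its variance is positive.

(b) $\alpha_0\to\infty$ and $\beta_0$ stays bounded. Then $X/m=A_1\sin\alpha+A_2(1-\cos\alpha)$,
where $A_1$ and $A_2$ converge uniformly and the limit of $A_1$ is a nonzero analytic function. By
the Riemann-Lebesgue lemma in the variable $1/\omega$, the variance tends to
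$\langle A_1^2+A_2^2\rangle/2+\sd(A_2)^2>0$.

(c) Both phases diverge. Then $\langle e^{i(j\alpha+k\beta_h)}\rangle\to0$ for all integers
$(j,k)\neq(0,0)$. For $j=0$ this is the Riemann-Lebesgue lemma. For $j\neq0$ the second derivative of
the phase diverges uniformly on the band. We then approximate $W$ in $L^1$ by step functions and use
van der Corput's lemma~\cite{Stein}, which bounds $|\int e^{i\varphi}d\omega|$ by $8\lambda^{-1/2}$
on any interval where $|\varphi''|\geq\lambda$. The variance of $X$ thus tends to its value for two
independent uniform phases, which is at least $1/4$.

Each case is a contradiction.
\end{proof}

Let $Q_r=Q-Q_h$. The error $\|\delta\|$ is small compared with $sm$ when $K\ell_0\ll sm$ and
$Q_r\omega_0\ll\min(1,\beta_0)$. This is what we mean by a dominant host. Under these conditions, and
for $\max(\alpha_0,\beta_0)\geq1$, Eqs.~(\ref{eq:res}) and (\ref{eq:twosided}) give
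\begin{equation}
\frac{\SNR_{\rm res}}{\SNR_0}\asymp
\min\left\{s,\;\frac{s\mu^2D}{2\omega_0},\;\frac{8\pi GK\Sigma_h\omega_0}{\mu^2},\;K\ell_h\right\},
\label{eq:main}
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between two positive constants. For loud
signals, the necessary conditions (\ref{eq:nec1})--(\ref{eq:nec3}) are then also sufficient up to
constant factors.

Equation~(\ref{eq:T0dev}) also shows that the coefficients in Eq.~(\ref{eq:bound}) cannot be improved
for small $\ell$. The three bounds are approached for $\alpha,\beta_h\to0$, for $\alpha=\pi$ with
$\beta_h\to0$, and for $\beta_h=\pi$ with $\alpha\to0$, respectively.

\subsection{Boundaries of the detectable region}

The region described by Eq.~(\ref{eq:main}) is a wedge in the $(\mu^2,K)$ plane. We can locate its
two sides more precisely by expanding $T_0$.

On the high-mass side, $\beta_0\to0$ and $\alpha_0\to\infty$, and
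\begin{equation}
e^{is\beta_h}T_0=1+is\beta_he^{-i\alpha}+O(s\beta_0^2).
\end{equation}
The factor on the left is a time shift, so $d\leq sQ_h\omega_+[1+o(1)]$. Also
$|T_0|=1+s\beta_h\sin\alpha+O(s\beta_0^2)$, and the Riemann-Lebesgue lemma gives
$\sd(|T_0|)=sQ_h\omega_+[1+o(1)]/\sqrt2$. Since ${\rm FF}\to1$, Eq.~(\ref{eq:res}) places the boundary,
to leading order, at
\begin{equation}
\mu^2=b_+\frac{8\pi GK\Sigma_h\omega_+\SNR_0}{2.75},\qquad\frac12\leq b_+\leq\frac1{\sqrt2}.
\label{eq:high}
\end{equation}
For the fiducial host this is $\mu^2=(3.0\mbox{--}4.2)\times10^{-36}K\,(\SNR_0/8.7)~{\rm cm^{-2}}$.

On the low-mass side, $\alpha_0\to0$ and $\beta_0\to\infty$, and
\begin{equation}
T_0=1+is\alpha\left(e^{-i\beta_h}-1\right)+O(s\alpha_0^2).
\end{equation}
The same argument gives $\sd(|T_0|)\simeq sP/(\sqrt2\omega_-)$ and $\|T_0-1\|\simeq\sqrt2sP/\omega_-$.
The boundary is at
\begin{equation}
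s\mu^2=b_-\frac{5.5\,\omega_-}{D\,\SNR_0},\qquad1\leq b_-\leq2.
\label{eq:low}
\end{equation}
For a BNS this is $s\mu^2\simeq(1\mbox{--}2)\times10^{-35}~{\rm cm^{-2}}$, or
$\mu\simeq10^{-17.4}~{\rm cm^{-1}}$ for large $K$. At $D=40$~Mpc, with the fiducial host and the mean
density outside it, the conditions for this expansion hold for $10^2\lesssim K\lesssim10^3$.

Because $D\,\SNR_0$ is independent of distance at low redshift, so are the low-mass boundary and
condition~(\ref{eq:nec1}) for a dominant host. A closer source widens the wedge toward larger masses.

Equations~(\ref{eq:high}) and (\ref{eq:low}) are asymptotic, so we finish with an example that uses no
expansion. Take a BNS at 100~Mpc in the fiducial host, with $\SNR_0=17.4$ and
\begin{equation}
\alpha=\frac{45~{\rm Hz}}{f},\qquad\beta_h=\frac{f}{15~{\rm Hz}}.
\end{equation}
This corresponds to $\mu^2=6.1\times10^{-35}~{\rm cm^{-2}}$ and $K=346$. Outside the host we allow any
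distribution of matter that contributes at most $1.5\times10^{-4}$ to $\ell$. The mean density
contributes $1.2\times10^{-4}$. Then $\delta\leq0.054$.

Let $T_1$ denote Eq.~(\ref{eq:T0}) with $s=1$. We have $|T_0-T_1|\leq(1-s)\alpha\beta_h\leq0.009$, and
Eq.~(\ref{eq:X}) can be rewritten as
\begin{equation}
|T_1|^2=1+4\sigma^2+4\sigma\sin(\beta_h-\alpha/2),\quad\sigma=\sin\frac{\alpha}{2}.
\end{equation}
Between 20 and 25~Hz, $\sigma\geq0.78$ and the sine in the last term is positive. Between 25 and
45~Hz, $\sigma\geq0.479$ and that sine is at least $0.598$. Hence $|T_1|\geq1.75$ from 20 to 45~Hz.
Between 64 and 85~Hz, $0.261\leq\sigma\leq0.345$ and that sine is at most $-0.698$, so $|T_1|\leq0.74$.

With Eq.~(\ref{eq:noise}), the ranges 20--45~Hz and 64--85~Hz have weights of about 0.29 and 0.15. We
need only that they exceed $w_1=0.27$ and $w_2=0.13$. It follows that
\begin{equation}
\sd(|T_1|)\geq(1.75-0.74)\sqrt{\frac{w_1w_2}{w_1+w_2}}>0.299.
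\end{equation}
Equation~(\ref{eq:explicit}) gives $d>0.236$, so $\SNR_0\,d>4.1$ and the deviation is detectable. This
mass lies below both of the lower limits quoted for the DFNT model in Ref.~\cite{Narikawa}.

\section{Summary and conclusions}
\label{sec:summary}

We studied graviton oscillations in ghost-free bigravity along an arbitrary line of sight. Three
numbers limit the deviation from GR: the mass phase $s\alpha$, the matter phase $s\beta$, and the
product $K\ell$, which is independent of the graviton mass. A galaxy has a very small focusing depth,
so it cannot convert the gravitons adiabatically. It acts as a phase screen for the hidden wave.

The amplitude modulation obeys two sum rules that do not depend on the shape of the density profile,
and its Lorentzian average cannot decrease when matter is added. Bounds on this average show that a
residual of order at least $\min(1,K\ell_*)$ survives at some graviton mass, for any intervening matter
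with $\ell\leq1/2$ and any template phase. For a dominant host, Eq.~(\ref{eq:main}) gives the residual
signal-to-noise ratio up to constant factors.

These results revise the forecast of Ref.~\cite{Narikawa} for the DFNT model in two ways. Its sample
waveforms at $\mu^2=10^{-32}~{\rm cm^{-2}}$ are not detectable for a host of galactic size, and for the
fiducial host a BNS in Advanced LIGO requires $\kappa\xi_c^2>17$. On the other hand, the detectable
region extends to lower masses, $\mu\simeq10^{-17.4}~{\rm cm^{-1}}$ for nearby sources.

The analysis has several limitations. We took the local relation~(\ref{eq:ctilde}) and the equal
excitation of the two metrics from Refs.~\cite{DFNT,Narikawa}, and did not derive them from the
nonlinear theory near the binary. When intergalactic matter contributes a phase of order unity or more,
we have necessary conditions at each mass and a guarantee at some mass, but no explicit boundary. The
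constant $c_2$ comes from a compactness argument, so a given parameter point should be tested with
Eq.~(\ref{eq:explicit}). The necessary conditions apply to any source and detector. The sufficient
conditions use the fixed amplitude shape of inspiral templates, and would have to be extended to cover
precession, higher harmonics or the merger. We have not analyzed detector data.
Equation~(\ref{eq:T0}), which adds three parameters to a GR waveform, provides a template for doing so.

\end{document}
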